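\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\title{Moderate deviations for the Sherrington--Kirkpatrick free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic result on spin glasses is the central limit theorem of Aizenman, Lebowitz and Ruelle. It says that the partition function of the Sherrington--Kirkpatrick model at inverse temperature $\beta<1$ satisfies
$$Y_N:=\log\frac{Z_N}{\E Z_N}\longrightarrow \mathcal N(-v/2,v),\qquad v=-\tfrac12\log(1-\beta^2)-\tfrac12\beta^2 .$$
We find the logarithmic asymptotics of both tails of $Y_N$ at all levels $1\ll x\ll N$. The lower tail has the Gaussian exponent $x^2/2v$ throughout. The upper tail has exponent $\min\{x^2/2v,\kappa N\}$, where $\kappa=(\beta^{-2}-\beta^2)/4+\log\beta$. Thus the moderate deviation principle holds exactly on the scales $o(\sqrt N)$. We also show that its breakdown coincides with a jump of the top eigenvalue of the interaction matrix from $2$ to $\beta+1/\beta$. The main tool is a sharp bound on truncated moments of $Z_N$ of growing order.
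\end{abstract}

\section{Introduction}

Let $S_N$ be a sum of $N$ bounded iid random variables with mean $0$ and variance $1$. By a theorem of Cram\'er, the Gaussian approximation stays accurate far into the tails:
$$\log\Pr\big[S_N/\sqrt N\ge x\big]\sim-x^2/2\qquad\text{for }1\ll x\ll\sqrt N .$$
This is the \emph{moderate deviation principle} (MDP). It covers every scale between the central limit theorem (CLT) and large deviations. Our purpose is to describe the same range of scales for the free energy of the Sherrington--Kirkpatrick (SK) model.

Fix $0<\beta<1$. Let $W$ be an $N\times N$ GOE matrix: it is symmetric, and the entries $W_{ij}$, $i\le j$, are independent centered Gaussians with variance $(1+\delta_{ij})/N$. For $\sigma\in\Sigma:=\{-1,1\}^N$ put
$$H(\sigma):=\sum_{i<j}W_{ij}\sigma_i\sigma_j,\qquad Z_N:=2^{-N}\sum_{\sigma\in\Sigma}e^{\beta H(\sigma)},\qquad Y_N:=\log\frac{Z_N}{\E Z_N}.$$
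Here $\E Z_N=e^{\beta^2(N-1)/4}$. Although $\log Z_N$ has order $N$, its fluctuations are bounded, as Aizenman, Lebowitz and Ruelle \cite{ALR} proved in 1987 (see also \cite{CN}).

\begin{theorem}[\cite{ALR}]\label{thm:alr}
$Y_N$ converges in distribution to $\mathcal N(-v/2,v)$, where $v:=-\frac12\log(1-\beta^2)-\frac12\beta^2$.
\end{theorem}

The tails of $Y_N$ were studied by Talagrand \cite{T98}, \cite[Chapter 11]{Tbook}. He proved the following estimate, together with an upper-tail estimate of the same type in a restricted range of $x$.

\begin{theorem}[\cite{T98}]\label{thm:tal}
There is a constant $K=K(\beta)$ such that $\Pr[Y_N\le-x]\le Ke^{-x^2/K}$ for all $N$ and all $x>0$.
\end{theorem}

These inequalities do not identify the constant in the exponent. The problem of proving an MDP for the free energy was raised by Bardina, M\'arquez-Carreras, Rovira and Tindel \cite{BMRT}, who obtained expansions of the overlap as a step towards it. To our knowledge it has remained open. On the scale $N$, the moments $\E Z_N^a$ of fixed order were computed by Talagrand \cite{T07} and analyzed by Parisi and Rizzo \cite{PR}, but only up to a factor $e^{o(N)}$. Recent results on upper deviations at low temperature and for the ground state can be found in \cite{AL,CGKLM,Pei}.

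We solve the problem for every $\beta<1$ and on all scales below $N$. We begin with the upper tail. Define
$$\kappa:=\frac{\beta^{-2}-\beta^2}{4}+\log\beta>0,\qquad x_*:=\sqrt{2v\kappa N}.$$

\begin{theorem}\label{thm:upper}
If $x=x(N)\to\infty$ and $x=o(N)$, then
$$-\log\Pr[Y_N\ge x]\sim\min\Big\{\frac{x^2}{2v},\ \kappa N\Big\}.$$
\end{theorem}

So the exponent is Gaussian up to $x_*$ and then stops growing. To leading order, a deviation of size $N^{0.99}$ costs no more than one of size $N^{0.51}$. The lower tail has no such plateau.

\begin{theorem}\label{thm:lower}
If $x=x(N)\to\infty$ and $x=o(N)$, then
$$-\log\Pr[Y_N\le-x]\sim\frac{x^2}{2v}.$$
\end{theorem}

Applying the two theorems with $x=ya_N$ for each $y>0$ gives the MDP and its exact range.

\begin{corollary}
Let $1\ll a_N\ll N$. The variables $Y_N/a_N$ satisfy the large deviation principle with speed $a_N^2$ and rate function $y^2/2v$ if and only if $a_N=o(\sqrt N)$.
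\end{corollary}

The number $\kappa$ is the value at $\beta+1/\beta$ of the rate function of the largest eigenvalue $\lambda_1(W)$, which was found by Ben Arous, Dembo and Guionnet \cite{BDG}. Our third result explains this.

\begin{theorem}\label{thm:eig}
Let $1\ll x\ll N$, and condition on the event $Y_N\ge x$.
\begin{itemize}
\item[(a)] If $\limsup x/x_*<1$, then $\lambda_1(W)\to2$ in probability.
\item[(b)] If $\liminf x/x_*>1$, then $\lambda_1(W)\to\beta+1/\beta$ in probability.
\end{itemize}
\end{theorem}

The hardest of these statements is the upper bound on the probability in Theorem \ref{thm:upper}. We estimate a moment of order $k\to\infty$ by building a $k$-tuple of configurations one member at a time, and then apply Markov's inequality. This scheme was used by Ferber, Montealegre and Vu \cite{FMV} for perfect matchings and Hamilton cycles. In the SK model the moments themselves are too large. The tuples with $k$ equal members already make $\E Z_N^k/(\E Z_N)^k$ exponentially large once $k>4\beta^{-2}\log2$. We therefore stop the construction when the overlap matrix of the tuple gets an eigenvalue close to $\beta^{-2}$, or when one new member has a large overlap with the earlier ones. The tuples that are never stopped obey a log-normal bound, and each way of stopping costs at least about $\kappa N$ in the exponent.

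We assume throughout that the disorder is Gaussian and that $\beta<1$ is fixed. It would be interesting to know how the height of the plateau depends on the law of the disorder, and what happens when $\beta\to1$ with $N$.

\medskip\noindent{\bf Notation.} Asymptotic statements refer to $N\to\infty$, and inequalities are claimed for large $N$. Constants may depend on $\beta$.
\begin{itemize}
\item $Y:=Y_N$ and $L:=e^{Y}$.
\item $\mu$ is the uniform measure on $\Sigma$, and $\pi_m$ is the product measure on $\Sigma$ with mean $m\in[-1,1]^N$. We write $\nu(f)$ for $\int f\,d\nu$, and $\KL$ for relative entropy.
\item $Z(A):=\mu(e^{\beta H}1_A)$, and $G(A):=Z(A)/Z_N$ is the Gibbs measure.
\item $Q(\xi):=\frac12\xi^TW\xi$ for $\xi\in\R^N$. Thus $\E Q(\xi)Q(\xi')=(\xi\cdot\xi')^2/2N$. On $\Sigma$ we have $H=Q-\frac12\tr W$, where $\tr W\sim\mathcal N(0,2)$.
\item $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ the operator norm and $\|\cdot\|_F$ the Frobenius norm.
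\item $\Phi$ is the standard normal distribution function and $\rho$ is the semicircle law on $[-2,2]$.
\end{itemize}

\noindent{\bf Organization of the paper.} Section \ref{sec:tools} lists the tools, including our two main estimates. Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:eig} are proved in Sections \ref{sec:upper}, \ref{sec:lower} and \ref{sec:eig}. The two main estimates are proved in Section \ref{sec:est}. The Appendix verifies three standard lemmas.

\section{Tools}\label{sec:tools}

We start with Ehrhard's inequality. Its use for deviation bounds is due to Paouris and Valettas \cite{PV}.

\begin{theorem}[\cite{Ehr}]
If $X$ is a convex function of a Gaussian vector, then $y\mapsto\Phi^{-1}(\Pr[X\le y])$ is concave.
\end{theorem}

The variable $Y$ is a convex function of $W$. By Theorem \ref{thm:alr}, the corresponding concave function converges to $(y+v/2)/\sqrt v$ at $y=0$ and $y=1$. Outside $[0,1]$ it lies below the line through its values at these two points. This gives one half of each Gaussian estimate.

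\begin{corollary}\label{cor:ehr}
For every $\eps>0$ there is $x_0$ such that for all $N,x\ge x_0$,
$$\Pr[Y\le-x]\le e^{-(1-\eps)x^2/2v}\qquad\text{and}\qquad\Pr[Y\ge x]\ge e^{-(1+\eps)x^2/2v}.$$
\end{corollary}

Next we recall Slepian's lemma and two consequences of the Bakry--\'Emery criterion.

\begin{theorem}[see \cite{LT}]\label{thm:slep}
Let $X,X'$ be continuous centered Gaussian processes on a compact set, with equal variances and $\E X_sX_t\ge\E X'_sX'_t$ for all $s,t$. For every continuous deterministic function $c$, the variable $\max_t(X_t+c_t)$ is stochastically dominated by $\max_t(X'_t+c_t)$.
\end{theorem}

\begin{theorem}[see \cite{Led}]\label{thm:conc}
Suppose that a random symmetric matrix has a log-concave density with respect to the GOE law. Then smooth functions $f$ of the matrix satisfy $\operatorname{Var}f\le\frac2N\E\|\nabla f\|_F^2$. If $f$ is $1$-Lipschitz for $\|\cdot\|_F$, then $\Pr[|f-\E f|\ge t]\le2e^{-Nt^2/4}$.
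\end{theorem}

If such a matrix $W$ has mean zero, we may apply the last bound to $u^TWu$ for $u$ in a $1/4$-net of the unit sphere. We get, with an absolute constant $t_0$,
\begin{equation}\label{eq:norm}
\Pr[\|W\|\ge t]\le e^{-Nt^2/20}\qquad(t\ge t_0).
\end{equation}

The next three lemmas are checked in the Appendix.

\begin{lemma}\label{lem:quad}
Let $\xi\in\R^N$ have independent centered coordinates, each confined to an interval of length $2$. If $B$ is a matrix with $N$ columns and $\|B\|<1$, then $\E e^{|B\xi|^2/2}\le\det(I-BB^T)^{-1/2}$.
\end{lemma}

\begin{lemma}\label{lem:one}
Let $u$ be a uniform unit vector, $\Pi$ the projection onto $u^\perp$, and $\widetilde W$ an independent copy of $W$. Put $W':=\Pi\widetilde W\Pi$. There is a number $b_N=e^{N/2+o(N)}$ such that for every Borel set $\mathcal E$ of matrices,
$$\Pr[W\in\mathcal E]=b_N\int_\R e^{-Ny^2/4}\,\E\Big[\big|{\det}_{u^\perp}(y-W')\big|\,1\{yuu^T+W'\in\mathcal E\}\Big]dy.$$
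\end{lemma}

\begin{lemma}\label{lem:spike}
Let $\ell(\theta):=2$ for $\theta\le1$ and $\ell(\theta):=\theta+1/\theta$ for $\theta\ge1$. Fix $\gamma>0$ and a sequence $k=o(N)$. Then every deterministic positive semidefinite matrix $P$ with rank at most $k$ and $\|P\|\le1/\beta$ satisfies
$$\Pr\big[|\lambda_1(W+P)-\ell(\|P\|)|>\gamma\big]\le e^{-\gamma^2N/5}.$$
\end{lemma}

We now set up the main estimates. For a tuple $(\sigma^1,\dots,\sigma^j)\in\Sigma^j$, define the overlap matrix and its last column above the diagonal by
$$R_j:=\big(\sigma^l\cdot\sigma^{l'}/N\big)_{l,l'\le j},\qquad r_j:=\big(\sigma^l\cdot\sigma^j/N\big)_{l<j}.$$
The matrix $R_j$ is positive semidefinite with unit diagonal, and $\|R_{j-1}\|\le\|R_j\|\le\|R_{j-1}\|+|r_j|$ for $j\ge2$. Put
$$D_j:=\prod_{l=2}^j\exp\Big(\frac{\beta^2}2\big(N|r_l|^2-(l-1)\big)\Big),\qquad P_j:=\frac\beta N\sum_{l\le j}\sigma^l(\sigma^l)^T.$$
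Note that $\|P_j\|=\beta\|R_j\|$. Completing the square in the Gaussian density of $W$ shows that for every $\mathcal S\subseteq\Sigma^j$ and every Borel set $\mathcal E$,
\begin{equation}\label{eq:rep}
\E\big[L^jG^{\otimes j}(\mathcal S)1\{W\in\mathcal E\}\big]=\mu^{\otimes j}\Big(D_j1_{\mathcal S}\Pr\big[W+P_j-\tfrac{\beta j}NI\in\mathcal E\big]\Big).
\end{equation}

Given $b>1$ and $\eta>0$, call a $j$-tuple \emph{admissible} if $\|R_{j-1}\|\le b$ and $|r_l|\le\eta$ for all $l\le j$. Every $1$-tuple is admissible, and so is every initial segment of an admissible tuple. Let $\mathcal A_j$ be the set of admissible $j$-tuples. Finally, let
$$U(y):=\frac12\int_1^y(t-1)\Big(\frac1t-\beta^2\Big)dt\qquad(1\le y\le\beta^{-2}).$$
This function increases strictly from $U(1)=0$ to $U(\beta^{-2})=\kappa$.

\begin{lemma}\label{lem:mom}
Fix $b\in(1,\beta^{-2})$ and $\eps>0$. There is $\eta\in(0,1)$ with $b+\eta<\beta^{-2}$ such that for all $j\le\eta N$ and $y\in[1,\beta^{-2}]$,
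$$\E\Big[L^jG^{\otimes j}\big(\mathcal A_j\cap\{\|R_j\|\ge y\}\big)\Big]\le\exp\Big(\frac{v+\eps}2j^2-N\big(U(y)-\eps\big)_+\Big).$$
\end{lemma}

\begin{lemma}\label{lem:cap}
For every $\eta\in(0,1)$ there is $\delta>0$ such that, with probability at least $1-e^{-(\kappa+\delta)N}$, all unit vectors $u\in\R^N$ satisfy
$$Z\big(\{\sigma:u\cdot\sigma\ge\eta\sqrt N\}\big)\le e^{-\delta N}\,\E Z_N.$$
\end{lemma}

Both lemmas are proved in Section \ref{sec:est}.

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

We bound $\Pr[Y\ge x]$ from above and from below.

\subsection{Upper bound}\label{sec:ub}

Fix $b\in(1,\beta^{-2})$ and $\eps\in(0,v)$, and take $\eta$ from Lemma \ref{lem:mom}. Let $\mathcal G$ be the event of Lemma \ref{lem:cap} for the parameter $\eta/(2\sqrt b)$, and let $\delta$ be the corresponding constant. Put
$$k:=\big\lfloor\min\{x,2x_*\}/v\big\rfloor,\qquad\mathcal C_j:=\mathcal A_j\cap\{\|R_j\|>b\}.$$
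Then $k\to\infty$ and $k=O(\sqrt N)$.

Consider a $k$-tuple that is not admissible, and let $j<k$ be the length of its longest admissible initial segment. Either this segment lies in $\mathcal C_j$, or
\begin{equation}\label{eq:jump}
\|R_j\|\le b\quad\text{and}\quad|r_{j+1}|>\eta.
\end{equation}
We first show that \eqref{eq:jump} has small Gibbs probability on $\mathcal G\cap\{Y\ge0\}$. Fix $\sigma^1,\dots,\sigma^j$ with $\|R_j\|\le b$, and take a $1/2$-net of the unit sphere of $\R^j$ with at most $5^j$ points. If $|r_{j+1}|>\eta$, then $c\cdot r_{j+1}>\eta/2$ for some $c$ in the net. The vector $e:=\sum_lc_l\sigma^l$ has $|e|^2\le bN$, so
$$\frac e{|e|}\cdot\sigma^{j+1}\ge\frac{\eta}{2\sqrt b}\sqrt N.$$
On $\mathcal G\cap\{Y\ge0\}$, each such set of configurations $\sigma^{j+1}$ has Gibbs measure at most $e^{-\delta N}$. Hence the $G^{\otimes k}$-probability that \eqref{eq:jump} holds for some $j<k$ is at most $k5^ke^{-\delta N}\le1/2$.

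It follows that on $\mathcal G\cap\{Y\ge x\}$ we have both $L\ge e^{vk}$ and
$$G^{\otimes k}(\mathcal A_k)+\sum_{j<k}G^{\otimes j}(\mathcal C_j)\ge\frac12.$$
Therefore every event $\mathcal E$ satisfies
\begin{equation}\label{eq:split}
\begin{split}
\Pr[\{Y\ge x\}\cap\mathcal E]\le e^{-(\kappa+\delta)N}&+2e^{-vk^2}\E\big[L^kG^{\otimes k}(\mathcal A_k)1_{\mathcal E}\big]\\
&+2\sum_{j<k}e^{-vjk}\E\big[L^jG^{\otimes j}(\mathcal C_j)1_{\mathcal E}\big].
\end{split}
\end{equation}
Let $\mathcal E$ be the whole space. Apply Lemma \ref{lem:mom} with $y=1$ to the second term and with $y=b$ to the third. Since $(v+\eps)j^2/2\le vjk$, we get
\begin{equation}\label{eq:three}
\Pr[Y\ge x]\le e^{-(\kappa+\delta)N}+2e^{-(v-\eps)k^2/2}+2ke^{-N(U(b)-\eps)}.
\end{equation}
Here $vk^2/2\sim\min\{x^2/2v,4\kappa N\}$. As $\eps$ can be arbitrarily small and $U(b)$ arbitrarily close to $\kappa$, this is the required upper bound.

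\subsection{Lower bound}

Corollary \ref{cor:ehr} gives $\Pr[Y\ge x]\ge e^{-(1+o(1))x^2/2v}$. Since $x=o(N)$, it remains to prove the following.

\begin{claim}
For every $\eps>0$ there is $c>0$ such that $\Pr[Y\ge cN]\ge e^{-(\kappa+\eps)N}$.
\end{claim}

\begin{proof}
Fix $\theta>1/\beta$ and put $y_0:=\theta+1/\theta$, so that $\beta y_0>1+\beta^2$. Let $\mathcal E$ be the set of symmetric matrices $A$ with
$$\log\mu\big(e^{\beta\sigma^TA\sigma/2}\big)\ge(\beta^2/4+2c)N.$$
In the notation of Lemma \ref{lem:one}, we show that for some $c>0$ the event $y_0uu^T+W'\in\mathcal E$ has probability bounded away from zero.

With probability $1-o(1)$ we have $N^2\sum_iu_i^6\le16$, and then $N\sum_iu_i^4\le4$. Fix such a $u$. For a small constant $t>0$ define
$$m_i:=\tanh(t\sqrt Nu_i),\qquad B:=\{\sigma:|u\cdot\sigma-t\sqrt N|\le2t^3\sqrt N\}.$$
Since $|\tanh z-z|\le|z|^3/3$, we have $|m-t\sqrt Nu|\le\frac43t^3\sqrt N$. The variance of $u\cdot\sigma$ under $\pi_m$ is at most $1$, so $\pi_m(B)\to1$. For $\sigma\in B$ and $\xi:=\sigma-m$ we have
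\begin{equation}\label{eq:band}
|\xi-\Pi\sigma|\le4t^3\sqrt N,\qquad|\xi|^2=(1-t^2+O(t^3))N\le N,
\end{equation}
and
\begin{equation}\label{eq:dens}
\frac{\mu(\sigma)}{\pi_m(\sigma)}=e^{-t\sqrt Nu\cdot\sigma}\prod_i\cosh(t\sqrt Nu_i)=e^{-(t^2/2+O(t^4))N}.
\end{equation}
Consider
$$X:=\sum_{\sigma\in B}\pi_m(\sigma)\exp\Big(\frac\beta2\xi^T\widetilde W\xi-\frac{\beta^2}{4N}|\xi|^4\Big).$$
Averaging over $\widetilde W$ gives $\E X=\pi_m(B)$ and
$$\E X^2=\sum_{\sigma,\sigma'\in B}\pi_m(\sigma)\pi_m(\sigma')e^{\beta^2(\xi\cdot\xi')^2/2N}\le(1-\beta^2)^{-1/2}.$$
For the inequality we fixed $\sigma\in B$ and applied Lemma \ref{lem:quad} to $\xi'$. By the Paley--Zygmund inequality, $X\ge1/3$ with probability bounded away from zero. If also $\|\widetilde W\|\le3$, then \eqref{eq:band} and \eqref{eq:dens} show that $A=y_0uu^T+W'$ satisfies
\begin{align*}
\frac1N\log\mu\big(e^{\beta\sigma^TA\sigma/2}\big)&\ge\frac{\beta y_0t^2}2-\frac{t^2}2+\frac{\beta^2}4(1-t^2)^2-O(t^3)\\
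&=\frac{\beta^2}4+\frac{t^2}2(\beta y_0-1-\beta^2)-O(t^3).
\end{align*}
For small $t$ this is at least $\beta^2/4+2c$ with some $c>0$. The same then holds for all $y\ge y_0$ in place of $y_0$.

With probability $1-o(1)$ we have $\|\widetilde W\|\le2+o(1)$ and, by the semicircle law,
$$\frac1N\log{\det}_{u^\perp}(y-W')\ge\int\log(y_0-z)\,\rho(dz)-o(1)=\log\theta+\frac1{2\theta^2}-o(1)$$
for all $y\ge y_0$. Integrating over $y\in[y_0,y_0+1/N]$ in Lemma \ref{lem:one}, we obtain
$$-\frac1N\log\Pr[W\in\mathcal E]\le\frac{y_0^2}4-\frac12-\log\theta-\frac1{2\theta^2}+o(1)=\frac{\theta^2-\theta^{-2}}4-\log\theta+o(1).$$
This is less than $\kappa+\eps/2$ when $\theta$ is close to $1/\beta$. Finally, $W\in\mathcal E$ implies $Y\ge cN$ unless $\tr W>2cN$, which has probability at most $e^{-c^2N^2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

The upper bound on $\Pr[Y\le-x]$ is in Corollary \ref{cor:ehr}. For the lower bound we compute the negative moments.

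\begin{claim}\label{cl:neg}
For real $k$ with $1\ll k\ll N$, we have $\Lambda(k):=\log\E L^{-k}\sim vk^2/2$.
\end{claim}

\subsection{Lower bound}

Assume the claim. Fix $\delta\in(0,1)$, put $k:=x/((1-\delta)v)$, and consider the probability measure with density $L^{-k}/\E L^{-k}$. Markov's inequality and the claim for $k$ and $(1\pm\delta)k$ show that, under this measure, each of the events $-Y\ge(1+\delta)vk$ and $-Y\le(1-\delta)vk$ has probability at most $\exp(-\delta^2vk^2/2+o(k^2))$. Hence
$$\Pr[Y\le-x]\ge\tfrac12\exp\big(\Lambda(k)-(1+\delta)vk^2\big)=\exp\Big(-\frac{1+2\delta+o(1)}{(1-\delta)^2}\cdot\frac{x^2}{2v}\Big).$$
Letting $\delta\to0$ proves the theorem.

\subsection{Proof of Claim \ref{cl:neg}}

Integrating the first bound of Corollary \ref{cor:ehr} gives $\Lambda(k)\le(1+o(1))vk^2/2$. For the reverse inequality we vary the temperature. For $0\le s\le\beta$, let $L_s$ and $G_s$ be defined at inverse temperature $s$, and let $\E_s$ be expectation with density $L_s^{-k}/\E L_s^{-k}$. Write $C:=G_s(\sigma\sigma^T)$ and $\tau:=\frac1N\tr$. Gaussian integration by parts gives $N\E_s[W_{ij}C_{ij}]=s-s(k+1)\E_sC_{ij}^2$ for $i<j$. Therefore
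$$\frac d{ds}\log\E L_s^{-k}=\frac{k(k+1)}2\,s\big(\E_s\tau(C^2)-1\big).$$
We have $\tau(C^2)\ge1$ and $\int_0^\beta s\big((1-s^2)^{-1}-1\big)ds=v$. By Fatou's lemma it is enough to show, for each fixed $s$, that
\begin{equation}\label{eq:chi}
\liminf_{N\to\infty}\E_s\tau(C^2)\ge\frac1{1-s^2}.
\end{equation}
Without the tilt, $C$ is known to be close to $(1+s^2-sW)^{-1}$ \cite{BSXY,EG}. We show that a weak form of this survives the tilt. Passing to a subsequence, we may assume that $\E_s\tau(C^2)$ is bounded.

The density $L_s^{-k}$ is log-concave. It does not involve the diagonal of $W$, and it is invariant under conjugation by diagonal sign matrices. Thus $\E_sW=0$, and Theorem \ref{thm:conc} and \eqref{eq:norm} apply under $\E_s$. In particular, $\tau(W^j)$ has variance $O(N^{-2})$ for each fixed $j$. Since $C$ is positive semidefinite with $\tau(C)=1$, we have $|\tau(W^jC)|\le\|W\|^j$. Also $|\tau(W^jC^2)|\le\|W\|^j\tau(C^2)$, and this has bounded mean by \eqref{eq:norm} and the bound $\tau(C^2)\le N$.

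Let $\partial_{ab}$ be the derivative in the direction $e_ae_b^T+e_be_a^T$. Then $\E[W_{ab}f]=\frac1N\E[\partial_{ab}f]$, and
$$\partial_{ab}\log L_s=s(C-I)_{ab},\qquad\partial_{ab}C_{ca}=s(C_{cb}-C_{ca}C_{ab}).$$
So for $M=W^j$ or $M=W^jC$,
$$\E_s\tau(WM)=\frac1{N^2}\sum_{a,b}\E_s\,\partial_{ab}M_{ba}-\frac{sk}N\E_s\tau((C-I)M).$$
The sums are
\begin{align*}
\sum_{a,b}\partial_{ab}(W^j)_{ba}&=\sum_{i=0}^{j-1}\tr W^i\tr W^{j-1-i}+j\tr W^{j-1},\\
\sum_{a,b}\partial_{ab}(W^jC)_{ba}&=\sum_{i=0}^{j-1}\tr W^i\tr(W^{j-1-i}C)+j\tr(W^{j-1}C)\\
&\qquad+sN\tr(W^jC)-s\tr(W^jC^2).
\end{align*}
Put $a_j:=\E_s\tau(W^j)$ and $c_j:=\E_s\tau(W^jC)$. Then $a_0=c_0=1$, and the bounds above give
$$a_{j+1}=\sum_{i<j}a_ia_{j-1-i}+O(k/N),\qquad c_{j+1}=\sum_{i<j}a_ic_{j-1-i}+sc_j+O(k/N).$$
As $k=o(N)$, the $a_j$ converge to the moments of $\rho$. It follows that $\mathcal L(p):=\lim\E_s\tau(p(W)C)$ exists for every polynomial $p=p(y)$, and that
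$$\mathcal L(yp)=\mathcal L(\Delta p)+s\mathcal L(p),\qquad\text{where }\Delta p(y):=\int\frac{p(y)-p(z)}{y-z}\,\rho(dz).$$

The orthonormal polynomials of $\rho$ are given by $p_{-1}=0$, $p_0=1$ and $p_{n+1}=yp_n-p_{n-1}$. From $\Delta(yp)=y\Delta p+\rho(p)$ we get $\Delta p_n=p_{n-1}$ by induction. Hence $\mathcal L(p_{n+1})=s\mathcal L(p_n)$, and so $\mathcal L(p_n)=s^n$. For $p:=\sum_{n\le d}s^np_n$ we conclude that
$$0\le\E_s\tau\big((C-p(W))^2\big)=\E_s\tau(C^2)-\sum_{n=0}^ds^{2n}+o(1).$$
Since $d$ is arbitrary, \eqref{eq:chi} follows.\qed

\section{Proof of Theorem \ref{thm:eig}}\label{sec:eig}

We keep the notation of Section \ref{sec:ub}. Fix a small $\gamma\in(0,1)$ such that $x\le(1-\gamma)x_*$ in case (a), and $x\ge(1+\gamma)x_*$ in case (b). We apply \eqref{eq:split} to the event $\mathcal E$ that $\lambda_1(W)$ differs from its claimed limit by more than $3\gamma$. It suffices to show that the right-hand side is $o(\Pr[Y\ge x])$.

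(a) By Theorem \ref{thm:upper}, $\Pr[Y\ge x]=e^{-vk^2/2+o(N)}$, and $vk^2/2\le(1-\gamma)^2\kappa N$. Choose $b$ with $U(b)>(1-\gamma)\kappa$. For small $\eps$, the first and third terms of \eqref{eq:split} are negligible, by their bounds in \eqref{eq:three}.

In the second term, split $\mathcal A_k$ according to whether $\|R_k\|\le1/\beta$. If it is, then $\|P_k\|\le1$, and the probability inside \eqref{eq:rep} is at most $e^{-\gamma^2N/5}$ by Lemma \ref{lem:spike}. For the other tuples use Lemma \ref{lem:mom} with $y=1/\beta$. The second term is thus at most
$$2e^{-(v-\eps)k^2/2}\Big(e^{-\gamma^2N/5}+e^{-N(U(1/\beta)-\eps)}\Big).$$
Since $k^2=O(N)$, this too is negligible for small $\eps$.

(b) Now $\Pr[Y\ge x]=e^{-\kappa N+o(N)}$ and $vk^2/2\ge(1+\gamma)\kappa N$. The first two terms of \eqref{eq:split} are negligible for small $\eps$. Choose $b$ so close to $\beta^{-2}$ that
$$\ell(\beta b)\ge\beta+1/\beta-\gamma\qquad\text{and}\qquad U(b)>\kappa-\gamma^2/10.$$
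On $\mathcal C_j$ we have $\beta b<\|P_j\|\le\beta(b+\eta)<1/\beta$. By Lemma \ref{lem:spike}, the probability inside \eqref{eq:rep} is again at most $e^{-\gamma^2N/5}$. The third term is therefore at most $2k\exp(-N(U(b)-\eps+\gamma^2/5))$, which is negligible for small $\eps$.\qed

\section{Upper-tail estimates}\label{sec:est}

\subsection{Proof of Lemma \ref{lem:mom}}

We add the configurations one at a time and follow a potential $\tr f(R_j)$, where $f$ is a smooth approximation of $U$.

Fix $b'\in(b,\beta^{-2})$. Choose a smooth function $w\ge0$ on $[0,b']$ that vanishes on $[0,1]$ and satisfies
$$y(\beta^2+w(y))<1\ \text{ on }[0,b'],\qquad f(y):=\frac12\int_1^y(t-1)w(t)\,dt\ge U(y)-\eps\ \text{ on }[1,b'].$$
To construct $w$, multiply $1/y-\beta^2$ by a constant slightly less than $1$, and cut it off smoothly just to the right of $1$. Extend $f$ to a smooth compactly supported function on $\R$.

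\begin{claim}\label{cl:step}
There is a constant $K_1$, depending only on $f$, such that whenever $\|R_{j-1}\|\le b$,
$$\tr f(R_j)\le\tr f(R_{j-1})+\tfrac12r_j^Tw(R_{j-1})r_j+K_1|r_j|^3.$$
\end{claim}

\begin{proof}
Write $R_j=A+E$, where $A:=R_{j-1}\oplus1$. The matrix $E$ has rank at most two and norm $|r_j|$. Let $g(t):=\tr f(A+tE)$. Then $g(0)=\tr f(R_{j-1})$ and $g'(0)=\tr(f'(A)E)=0$. Let $(\lambda_a,u_a)$ be an orthonormal eigensystem of $R_{j-1}$. Second order perturbation theory gives
$$g''(0)=2\sum_a\frac{f'(\lambda_a)-f'(1)}{\lambda_a-1}(u_a\cdot r_j)^2=r_j^Tw(R_{j-1})r_j,$$
where the quotient means $f''(1)$ if $\lambda_a=1$. By Duhamel's formula, the third derivative in $t$ of $\tr e^{i\zeta(A+tE)}$ is at most $2|\zeta|^3|r_j|^3$ in absolute value. Fourier inversion now bounds $|g'''|$ by a constant times $|r_j|^3$, independently of $j$. The claim follows from Taylor's theorem.
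\end{proof}

Choose $\theta_0>0$ so small that
$$\varphi(y):=-\tfrac12\log\big(1-y(\beta^2+\theta_0+w(y))\big)$$
is smooth on $[0,b']$ and $\varphi(1)-\beta^2/2\le v+\eps$. Let $K_2:=\max_{[0,b']}|\varphi''|$. Take $\eta\in(0,1)$ with $b+\eta\le b'$ and $4\eta\max\{K_1,K_2\}\le\theta_0$. Define
$$S_j:=\sum_{l\le j}|r_l|^2=\tfrac12\tr(R_j-I)^2,\qquad M_j(\theta):=\mu^{\otimes j}\Big(D_j\,e^{N\tr f(R_j)+\theta NS_j/2}\,1_{\mathcal A_j}\Big).$$

Let $0\le\theta\le\theta_0/2$. By Claim \ref{cl:step} and the bound $|r_j|\le\eta$, the integrand of $M_j(\theta)$ is at most the integrand of $M_{j-1}(\theta)$ times
$$1\{\|R_{j-1}\|\le b\}\,e^{-\beta^2(j-1)/2}\exp\Big(\frac N2r_j^TTr_j\Big),\qquad T:=(\beta^2+\theta_0)I+w(R_{j-1}).$$
We integrate over $\sigma^j$. If $V$ is the matrix with rows $\sigma^1,\dots,\sigma^{j-1}$, then $r_j=V\sigma^j/N$ and $VV^T=NR_{j-1}$. Lemma \ref{lem:quad} with $B=T^{1/2}V/\sqrt N$ gives
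$$\int\exp\Big(\frac N2r_j^TTr_j\Big)\mu(d\sigma^j)\le\det(I-TR_{j-1})^{-1/2}=e^{\tr\varphi(R_{j-1})}.$$
Expand $\varphi$ around $1$. The linear term vanishes because $\tr(R_{j-1}-I)=0$, so
$$\tr\varphi(R_{j-1})\le(j-1)\varphi(1)+K_2S_{j-1}.$$
We have shown that
$$M_j(\theta)\le e^{(v+\eps)(j-1)}M_{j-1}(\theta+2K_2/N).$$
Start from $\theta=0$ and iterate. Since $j\le\eta N$, the parameter never exceeds $\theta_0/2$. As $M_1\equiv1$, we obtain $M_j(0)\le e^{(v+\eps)j^2/2}$.

On $\mathcal A_j$ the spectrum of $R_j$ lies in $[0,b']$, where $f\ge0$. Hence $\tr f(R_j)\ge(U(\|R_j\|)-\eps)_+$ on $\mathcal A_j$, and the lemma follows from \eqref{eq:rep}.\qed

\subsection{Proof of Lemma \ref{lem:cap}}

For $m\in[-1,1]^N$ define the Thouless--Anderson--Palmer free energy
$$F(m):=\beta Q(m)-\sum_iJ(m_i)+\frac{\beta^2N}4\Big(1-\frac{|m|^2}N\Big)^2,$$
where $J(t):=\frac{1+t}2\log(1+t)+\frac{1-t}2\log(1-t)$. Belius \cite{Bel} proved that $\log Z_N\le\max F+o(N)$ with high probability. We need a localized version with a much smaller failure probability. To get it we use many replicas, a device of Subag \cite{Sub} and of Chen, Panchenko and Subag \cite{CPS}.

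\begin{lemma}\label{lem:tap}
Fix $\delta,K>0$. With probability at least $1-e^{-KN}$, every nonempty $A\subseteq\Sigma$ has a point $m$ in its convex hull such that $\log Z(A)\le F(m)+\delta N$.
\end{lemma}

\begin{proof}
Let $n$ be a large fixed integer, and let $\mathcal M$ be the set of points of $[-1,1]^N$ with coordinates in $\frac1n\mathbb Z$. For $m'\in\mathcal M$ write $\xi^l:=\sigma^l-m'$ and
$$\Theta:=\frac{\beta^2}{4N}\sum_{l,l'\le n}(\xi^l\cdot\xi^{l'})^2,\qquad X_{m'}:=\pi_{m'}^{\otimes n}\Big(e^{\beta\sum_lQ(\xi^l)-\Theta}\Big).$$
Then $\E X_{m'}=1$. By Markov's inequality and \eqref{eq:norm}, there is $K'=K'(K)$ such that with probability at least $1-e^{-KN}$,
\begin{equation}\label{eq:good}
\|W\|\le K',\qquad|\tr W|\le\delta N,\qquad\max_{m'\in\mathcal M}\log X_{m'}\le N\big(K+1+\log(2n+1)\big).
\end{equation}
Assume \eqref{eq:good} and fix $A$.

Among the probability measures on $A$, let $\nu$ maximize
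$$\beta\nu(Q)-\KL(\nu\,\|\,\mu)+|\nu(\sigma)|^2/\sqrt N.$$
The last term lies in $[0,\sqrt N]$. By the Gibbs variational principle,
\begin{equation}\label{eq:gibbs}
\log Z(A)\le\beta\nu(Q)-\KL(\nu\,\|\,\mu)+\sqrt N+\delta N/2.
\end{equation}
Let $m$ and $\Gamma$ be the mean and the covariance matrix of $\nu$. If $e$ is a unit eigenvector of $\Gamma$ with eigenvalue $\lambda$, perturb $\nu$ to $(1+t\,e\cdot(\sigma-m))\nu$. The second derivative of the maximized functional at $t=0$ is $-\lambda+2\lambda^2/\sqrt N$. It cannot be positive, so $\|\Gamma\|\le\sqrt N/2$.

Round each coordinate of $m$ towards zero to get $m'\in\mathcal M$. Put $d:=m-m'$ and $\xi:=\sigma-m'$. Then $|d|^2\le N/n^2$, and
$$\KL(\pi_m\,\|\,\pi_{m'})\le\sum_{i:\,d_i\ne0}\frac{d_i^2}{1-(m_i')^2}\le\frac Nn.$$
Since $\nu$ has mean $m$,
\begin{align*}
\nu(Q)&=Q(m)+\nu(Q(\xi))-Q(d),\\
\KL(\nu\,\|\,\mu)&=\sum_iJ(m_i)+\KL(\nu\,\|\,\pi_{m'})-\KL(\pi_m\,\|\,\pi_{m'}).
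\end{align*}
The variational principle for $X_{m'}$, tested on $\nu^{\otimes n}$, gives
$$\beta\nu(Q(\xi))-\KL(\nu\,\|\,\pi_{m'})\le\frac1n\nu^{\otimes n}(\Theta)+\frac1n\log X_{m'}.$$

It remains to estimate $\nu^{\otimes n}(\Theta)$. Under $\nu$, the variable $|\xi|^2=N-2\sigma\cdot m'+|m'|^2$ has mean $N-|m|^2+|d|^2$ and variance at most $2N^{3/2}$. Also
$$\nu^{\otimes2}\big((\xi^1\cdot\xi^2)^2\big)=\|\Gamma+dd^T\|_F^2\le2\|\Gamma\|\tr\Gamma+2|d|^4\le N^{3/2}+2N^2/n^4.$$
Therefore
$$\frac1n\nu^{\otimes n}(\Theta)\le\frac{\beta^2N}4\Big(1-\frac{|m|^2}N\Big)^2+O\big(N/n^2+n\sqrt N\big).$$
Substituting these estimates in \eqref{eq:gibbs} and using \eqref{eq:good}, we find
$$\log Z(A)\le F(m)+\frac{\delta N}2+O_K\Big(\frac{N\log n}n\Big)+O(n\sqrt N).$$
A large enough $n$ completes the proof.
\end{proof}

Next we bound $F$ on each sphere. For $0<q\le1$ put
$$F_q:=\max\{F(m):m\in[-1,1]^N,\ |m|^2=qN\}-\beta^2N/4.$$

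\begin{claim}\label{cl:slep}
If $a:=1+\dfrac{1-\beta^2}{\beta^2q}$, then $\E e^{aF_q}\le\exp\Big(-\dfrac a{a-1}\kappa N\Big)$.
\end{claim}

\begin{proof}
Let $z,z_1,\dots,z_N$ be standard Gaussians, independent of each other and of $W$. On the set $|m|^2=qN$ compare the processes
$$\beta Q(m)+\beta q\sqrt{N/2}\,z\qquad\text{and}\qquad\beta\sqrt q\sum_iz_im_i.$$
With $r:=m\cdot m'/N$, their covariances are $\beta^2N(r^2+q^2)/2$ and $\beta^2Nqr$. The first is at least the second, with equality when $m=m'$. Apply Theorem \ref{thm:slep} with $c_m=-\sum_iJ(m_i)$, and use $\max_t(ht-J(t))=\log\cosh h$. This gives
\begin{equation}\label{eq:psi}
\frac1N\log\E e^{aF_q}\le\psi(\beta^2q)-\frac{a(a-1)\beta^2q^2}4,\qquad\psi(t):=\log\E\cosh^a(\sqrt tz)-\frac{at}2.
\end{equation}

Let $h:=\sqrt tz$, let $\E'$ be expectation with density proportional to $\cosh^ah$, and put $\omega:=\E'\tanh^2h$. Gaussian integration by parts gives
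$$\psi'(t)=\frac{a(a-1)}2\,\omega,\qquad\omega\le\E'[h\tanh h]=t\big(1+(a-1)\omega\big).$$
For $t\le\beta^2q$ we have $(a-1)t\le1-\beta^2$, and so $\omega\le t/(1-(a-1)t)$. Integrating,
$$\psi(\beta^2q)\le\frac a{2(a-1)}\int_0^{1-\beta^2}\frac{y\,dy}{1-y}=-\frac a{a-1}\Big(\log\beta+\frac{1-\beta^2}2\Big).$$
The bound in \eqref{eq:psi} is therefore at most
$$-\frac a{a-1}\Big(\log\beta+\frac{1-\beta^2}2+\frac{(1-\beta^2)^2}{4\beta^2}\Big)=-\frac a{a-1}\,\kappa,$$
as claimed.
\end{proof}

We can now prove Lemma \ref{lem:cap}. For $q\ge\eta^2$, the number $a$ in Claim \ref{cl:slep} is at most $a_0:=1+(1-\beta^2)/(\beta\eta)^2$. Choose $\delta\in(0,1)$ with $(4a_0+2)\delta\le\kappa/(a_0-1)$. Outside an event of probability $2e^{-(\kappa+2)N}$, the conclusion of Lemma \ref{lem:tap} holds and $\|W\|$ is at most a constant $K'$. Assume both.

Suppose that $A=\{\sigma:u\cdot\sigma\ge\eta\sqrt N\}$ has $Z(A)>e^{-\delta N}\E Z_N$. Then some $m$ in the convex hull of $A$ satisfies $F(m)\ge(\beta^2/4-3\delta)N$, and necessarily $|m|\ge\eta\sqrt N$. Shrink $m$ radially until $|m|/\sqrt N$ first belongs to $\eta+(\delta/K')\mathbb Z$. This changes $\beta Q(m)$ by at most $\delta N$, and it does not decrease the other two terms of $F$. Hence $F_q\ge-4\delta N$ for one of a bounded number of fixed values $q\in[\eta^2,1]$. By Claim \ref{cl:slep} and Markov's inequality, each of these events has probability at most
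$$\exp\Big(4a_0\delta N-\kappa N-\frac{\kappa N}{a_0-1}\Big)\le e^{-(\kappa+2\delta)N}.$$
A union bound finishes the proof.\qed

\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{lem:quad}.} Let $g$ be a standard Gaussian vector independent of $\xi$. By Hoeffding's lemma,
$$\E e^{|B\xi|^2/2}=\E e^{g\cdot B\xi}\le\E e^{|B^Tg|^2/2}=\det(I-BB^T)^{-1/2}.$$

\medskip\noindent\textbf{Proof of Lemma \ref{lem:one}.} Consider a symmetric $n\times n$ matrix with density proportional to $\exp(-N\tr A^2/4)$. Its eigenvectors are Haar distributed and independent of its eigenvalues. The eigenvalues, in random order, have density $\mathcal Z_n^{-1}\prod_{i<j}|\lambda_i-\lambda_j|\prod_ie^{-N\lambda_i^2/4}$, where
$$\mathcal Z_n=(2/N)^{n(n+1)/4}(2\pi)^{n/2}\prod_{j=1}^n\frac{\Gamma(1+j/2)}{\Gamma(3/2)}$$
(see \cite[Section 2.5]{AGZ}). This applies to $W$ with $n=N$, and to $W'$ on $u^\perp$ with $n=N-1$. Separating one eigenvalue $y$ and its eigenvector $u$ gives the formula with $b_N=\mathcal Z_{N-1}/\mathcal Z_N$. By Stirling's formula, $b_N=e^{N/2+O(\log N)}$.

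\medskip\noindent\textbf{Proof of Lemma \ref{lem:spike}.} Put $\theta:=\|P\|$. By Theorem \ref{thm:conc}, it suffices to show that $\E\lambda_1(W+P)=\ell(\theta)+o(1)$ uniformly in $P$.

For the lower bound, $P\succeq\theta uu^T$ for some unit vector $u$, and $\E\lambda_1(W+\theta uu^T)\to\ell(\theta)$ by \cite{CDF} and concentration. The convergence is uniform for $\theta\le1/\beta$, since both sides are $1$-Lipschitz in $\theta$.

For the upper bound, let $\Pi_P$ be the projection onto the range of $P$, and let $g$ be a standard Gaussian vector. Unit vectors $u,u'$ satisfy $\E(u^TWu-u'^TWu')^2\le4|u-u'|^2/N$. The Sudakov--Fernique inequality for processes with equal means \cite[Section 2.2]{AT} gives
\begin{align*}
\E\lambda_1(W+P)&\le\E\max_{|u|=1}\Big(\frac{2g\cdot u}{\sqrt N}+\theta|\Pi_Pu|^2\Big)\\
&\le\max_{0\le t\le1}\big(2\sqrt{1-t}+\theta t\big)+o(1)=\ell(\theta)+o(1),
\end{align*}
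because $\E|\Pi_Pg|\le\sqrt k=o(\sqrt N)$ and $|g|/\sqrt N\to1$ in $L^1$.

\end{document}
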